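\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\HH{{\rm H}}
\def\II{{\rm I}}
\def\St{{\rm S}}
\def\WW{{\rm W}}
\def\Id{{\rm Id}}
\def\HS{{\rm HS}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}

\title{\bf HWSI inequalities and Stein discrepancy\\ for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a dimension-free inequality between relative entropy, Wasserstein distance, Stein discrepancy and Fisher information. It contains both the Otto--Villani HWI inequality and the Ledoux--Nourdin--Peccati HSI inequality, and it holds for every log-concave reference measure on $\R^d$ with a $C^2$ potential and every Stein kernel. For non-negative kernels, and so for all kernels on the line, its constants are the best possible dimension-free ones. We also show that the HSI and WSH inequalities hold, in strengthened form, under the sole assumption $\Hess V\geq\kappa\,\Id$, $\kappa>0$, on the potential. No $\Gamma_3$ condition and no bound on higher derivatives is needed. The proofs use mass transportation. Kernels of indefinite sign are handled by truncating the transport in the convex order.
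\end{abstract}

\section{Introduction}

Let $d\mu=e^{-V}dx$ be a probability measure on $\R^d$ with $\Hess V\geq\kappa\,\Id$. When $\kappa>0$, the logarithmic Sobolev inequality of Bakry and \'Emery \cite{B-E} compares the relative entropy and the Fisher information of a probability $d\nu=hd\mu$:
$$
\HH\,=\,\int_{\R^d}h\log h\,d\mu\,\leq\,\frac1{2\kappa}\int_{\R^d}\frac{|\nabla h|^2}{h}\,d\mu\,=\,\frac1{2\kappa}\,\II .
$$
This work is about two of its refinements. The first is the HWI inequality of Otto and Villani \cite{O-V}, which involves the quadratic Wasserstein distance $\WW=\WW_2(\nu,\mu)$:
\begin{equation}\label{e:hwi}
\HH+\frac\kappa2\,\WW^2\,\leq\,\WW\sqrt\II .
\end{equation}
The second involves a {\it Stein kernel} of $\nu$, that is, a matrix field $\tau$ such that
\begin{equation}\label{e:stein}
\int_{\R^d}\nabla V\cdot\nabla\varphi\,d\nu\,=\,\int_{\R^d}\langle\tau,\Hess\varphi\rangle_\HS\,d\nu,\qquad\varphi\in C_c^\infty(\R^d),
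\end{equation}
and the {\it Stein discrepancy} $\St=(\int\|\tau-\Id\|_\HS^2\,d\nu)^{1/2}$. For the standard Gaussian measure $\mu=\gamma$, Ledoux, Nourdin and Peccati \cite[Theorems 2.2 and 3.2]{L-N-P} proved the HSI and WSH inequalities
\begin{equation}\label{e:lnp}
\HH\,\leq\,\frac{\St^2}2\log\Big(1+\frac{\II}{\St^2}\Big),\qquad\qquad\WW\,\leq\,\St\arccos\big(e^{-\HH/\St^2}\big).
\end{equation}

Their paper leaves two problems. One is to find a single `HWSI' inequality that improves on both HWI and HSI. It is posed in \cite[Remark 3.3(c)]{L-N-P}, where a semigroup bound is derived and found to give nothing new unless $2\WW\leq\St$.

The other is the range of validity of \eqref{e:lnp}. While \eqref{e:hwi} only requires a lower bound on $\Hess V$, the proof of \eqref{e:lnp} rests on pointwise Hessian bounds for the semigroup, and these depend on further derivatives of $V$. Thus \cite[Theorem 4.1]{L-N-P} assumes a $\Gamma_3$ criterion, which already on the line leads to conditions on $V'''$ and $V^{(4)}$ \cite[Proposition 4.5]{L-N-P}. The Riemannian extension by Cheng, Thalmaier and Wang \cite{C-T-W} uses bounds on the derivative of the Bakry--\'Emery tensor instead, and recovers the form \eqref{e:lnp} when $\Hess V$ is a constant multiple of the identity. Higher derivatives of $V$ enter in the same way the Stein factors of Mackey and Gorham \cite{M-G}. In another direction, Fathi \cite{F} refined the Gaussian inequality by means of higher order kernels, under moment constraints.

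We address both problems on $\R^d$. For every $\kappa\geq0$, every Stein kernel and every $\theta\in(0,1]$, we show that
\begin{equation}\label{e:hwsi0}
\HH+\frac\kappa2\,\WW^2\,\leq\,\theta\,\WW\sqrt\II+\Big(\theta-1-\log\theta+\frac{(1-\theta)^2}3\Big)\St^2 .
\end{equation}
The value $\theta=1$ gives HWI, and eliminating $\WW$ gives HSI. If $\tau$ is non-negative as a matrix, which is automatic for $d=1$, the term $(1-\theta)^2/3$ can be dropped. The result then reads
\begin{equation}\label{e:hwsilog}
\HH+\frac\kappa2\,\WW^2\,\leq\,\St^2\log\Big(1+\frac{\WW\sqrt\II}{\St^2}\Big),
\end{equation}
and is optimal, even for $\mu=\gamma$. For $\kappa=0$ this is the shape of the dimensional HWI inequality of Erbar, Kuwada and Sturm \cite{E-K-S}, with $\St^2$ in place of the dimension. For $\kappa>0$ and an arbitrary kernel, we obtain
\begin{equation}\label{e:intro}
\HH\,\leq\,\frac{\St^2}2\log\Big(1+\frac{\II}{\kappa\,\St^2}\Big),\qquad\qquad\kappa\,\WW^2\,\leq\,\St^2\Big(1-e^{-(\HH+\frac\kappa2\WW^2)/\St^2}\Big).
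\end{equation}
Hence the HSI inequality holds under the Bakry--\'Emery condition alone. The second inequality is stronger than WSH, also in the Gaussian case. We do not know whether \eqref{e:hwsilog} itself holds for kernels of indefinite sign when $d\geq2$ (see Remark~\ref{r:open}).

No semigroup is used. For \eqref{e:hwsilog}, we follow Cordero-Erausquin's transport proof of HWI \cite{CE}, keep the remainder in the Jacobian term, and pair it with $\tau$. (Brenier maps were paired with non-negative tensors, in a different setting, by Serre \cite{Se}.) The remainder grows only linearly in the large eigenvalues of the Jacobian, so it cannot absorb a negative part of $\tau$. For general kernels we therefore test \eqref{e:stein} against a map whose Jacobian is bounded above, and whose image measure is only dominated by $\mu$ in the convex order. This idea comes from the Lipschitz maps of Gozlan and Juillet \cite{G-J}. We build the map by one step of the Jordan--Kinderlehrer--Otto scheme \cite{J-K-O} for a functional studied by Santambrogio \cite{Sa}. We then compare it with a true transport by adapting a finite difference estimate of Kolesnikov \cite{K}.

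Section~\ref{S2} states the HWSI and HSI inequalities, proves the former for non-negative kernels, and discusses optimality. Section~\ref{S3} develops the truncation and completes the proofs for arbitrary kernels. Section~\ref{S4} treats the transport inequality in \eqref{e:intro}.

\section{HWI inequality and Stein discrepancy}\label{S2}

Throughout, $V$ is a $C^2$ function on $\R^d$ with $\Hess V\geq\kappa\,\Id$ for some $\kappa\geq0$, and $d\mu=e^{-V}dx$ is a probability measure. In particular, $V$ is bounded below and $\mu$ has moments of all orders.

\subsection{Stein kernels for a log-concave measure}

Let $\nu$ be a probability measure with finite second moment, and let $\tau$ be any solution of \eqref{e:stein} with $\St<\infty$. Symmetrizing $\tau$ preserves \eqref{e:stein} and does not increase $\St$, so we take $\tau$ symmetric. We set $\HH=\infty$ unless $d\nu=hd\mu$, and $\II=\infty$ unless moreover $\sqrt h\in H^1_{\rm loc}$. Fix a smooth non-increasing function $\omega$ on $\R_+$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\omega_j(x)=\omega(|x|/j)$.

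\begin{lemma}\label{l:int}
The functions $V$, $|\nabla V|$ and $x\cdot\nabla V$ are $\nu$-integrable. The identity \eqref{e:stein} holds for $\varphi=|x|^2$ and for all smooth $\varphi$ with bounded gradient and Hessian. If $d=1$, then $\tau\geq0$ $\nu$-a.e.
\end{lemma}

\begin{proof}
By convexity, $V(x)+|\nabla V(x)|\leq x\cdot\nabla V(x)+\max_{|y|\leq1}V(y)$. In particular $x\cdot\nabla V$ is bounded below. Apply \eqref{e:stein} to the radial functions $\varphi_j\in C_c^\infty$ with $\nabla\varphi_j=\omega_jx$, whose Hessians are uniformly bounded. Fatou's lemma gives $x\cdot\nabla V\in{\rm L}^1(\nu)$, and the first claim follows. The second follows by dominated convergence, using $\varphi_j$ and $\omega_j\varphi$ respectively.

For $d=1$, \eqref{e:stein} means that $\tau d\nu=(a+bx+\int_{(x,\infty)}V'd\nu)\,dx$ for some constants $a,b$. These vanish because $\tau d\nu$ is a finite measure. The remaining integral is non-negative because $V'$ is non-decreasing and $\int V'd\nu=0$.
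\end{proof}

The proof also shows that the second moment of $\nu$ is automatically finite when $\kappa>0$.

\subsection{The HWSI and HSI inequalities}

For $y>0$, set
$$
\ell(y)\,=\,y-1-\log y\,=\,(y-1)^2k(y),\qquad k(y)\,=\,\int_0^1\frac{u\,du}{1-u+uy}\,.
$$
The function $k$ is decreasing, $y\,k(y)$ is increasing, and $k(1)=\frac12$.

\begin{theorem}[HWSI inequality]\label{t:hwsi}
Assume that $\II<\infty$. For every $\theta\in(0,1]$,
\begin{equation}\label{e:hwsi}
\HH+\frac\kappa2\,\WW^2\,\leq\,\theta\,\WW\sqrt\II+\big(\ell(\theta)+\delta(1-\theta)^2\big)\,\St^2
\end{equation}
with $\delta=\frac13$. If $\tau\geq0$ $\nu$-a.e., in particular if $d=1$, then \eqref{e:hwsi} holds with $\delta=0$.
\end{theorem}

For $\delta=0$, the choice $\theta=\St^2/(\St^2+\WW\sqrt\II)$ gives \eqref{e:hwsilog}. To recover HSI when $\kappa>0$, any $\delta\leq\frac12$ is enough. Indeed $\ell(\theta)+\frac12(1-\theta)^2=\frac12\ell(\theta^2)$ and $\theta\WW\sqrt\II-\frac\kappa2\WW^2\leq\theta^2\II/2\kappa$, so that
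$$
\HH\,\leq\,\inf_{0<\theta\leq1}\Big[\frac{\theta^2}{2\kappa}\,\II+\frac{\ell(\theta^2)}2\,\St^2\Big]\,=\,\frac{\St^2}2\log\Big(1+\frac\II{\kappa\,\St^2}\Big).
$$
The theorem also implies the two-parameter bound of \cite[Remark 3.3(c)]{L-N-P}: in the notation used there, take $\theta^2=\alpha/\beta$ and use $2\theta\WW\sqrt\II\leq\alpha\II+\WW^2/\beta$.

Once $\WW$ is eliminated, the term in $\delta$ can be removed for all kernels.

\begin{theorem}[HSI inequality under the Bakry--\'Emery condition]\label{t:hsi}
Let $\kappa>0$. For any Stein kernel and every $\theta\in(0,1]$,
\begin{equation}\label{e:hsi}
\HH\,\leq\,\frac{\theta^2}{2\kappa}\,\II+(\theta-1-\log\theta)\,\St^2 .
\end{equation}
\end{theorem}

\begin{remark}\label{r:gauss}
For $\mu=\gamma$, \cite[Remark 2.6]{L-N-P} gives a bound in terms of $\St$ and $\II$ which is an equality for the dilates of $\gamma$. That bound does not follow from \eqref{e:hsi}. As $r=\II/\St^2\to\infty$, it equals $\frac12\St^2(\log r-1+o(1))$. Theorem~\ref{t:hsi}, with $r=\II/\kappa\St^2$ and $\theta=r^{-1/2}$, gives the same expansion for every uniformly log-concave $\mu$.
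\end{remark}

\subsection{Proof of the HWSI inequality for non-negative kernels}\label{S23}

We use three classical results.
\begin{itemize}
\item {\it Alexandrov's theorem.} A convex function $f$ has a second order expansion, and $\nabla f$ a first order expansion, at almost every interior point of its domain. The resulting matrix $\Hess f$ is the density of the absolutely continuous part of the distributional Hessian.
\item {\it The Brenier--McCann theorem} (\cite{McC}, \cite[Chapters 2 and 4]{V}). If $w_0,w_1$ are probability densities with finite second moments, the optimal transport from $w_0$ to $w_1$ is the gradient of a convex function $f$. Its inverse is $\nabla f^*$, where $f^*$ is the Legendre transform. Moreover $w_0=w_1(\nabla f)\det\Hess f$ and $\Hess f^*(\nabla f)=(\Hess f)^{-1}$, $w_0$-a.e. If $w_1$ has compact support, $f$ may be taken Lipschitz on $\R^d$.
\item {\it Strassen's theorem} \cite{St}. If $G,Y$ are integrable random vectors with $\E F(G)\leq\E F(Y)$ for all convex $F$, they can be coupled so that $\E[Y\,|\,G]=G$.
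\end{itemize}

We first regularize the two measures. Let $X_0$ have law $\nu$, let $U$ be independent of $X_0$ with density proportional to $e^{-\sqrt{1+|x|^2}}$, and let $\sigma\in(0,1]$. Denote by $\nu_\sigma$ the law of $X=X_0+\sigma U$ and by $\rho$ its density. Then $\rho$ is smooth and positive, and
\begin{equation}\label{e:rho}
|\nabla\log\rho|\,\leq\,\sigma^{-1},\qquad\Hess(\log\rho)\,\geq\,-\sigma^{-2}\,\Id,
\end{equation}
since both bounds hold for the density of $\sigma U$ and are preserved by mixtures. We identify a vector or matrix field $g$ with the random variable $g(X)$, and write $\|g\|$ for its norm in ${\rm L}^2(\rho)$. Put $s=-\nabla\log\rho(X)$. Then $\E s=0$, and $\E[s\cdot g]=\E\dv g$ whenever $g$ and its distributional derivative $\nabla g$ are in ${\rm L}^2(\rho)$.

For $R\geq1$, let $\zeta(x)=\min(1,(2-|x|/R)_+)$, and let $\mu_R$ be the probability measure with density $m$ proportional to $\zeta^2e^{-V}$. Writing $\Ent(w\,dx)=\int w\log w\,dx$, set
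$$
\cE=\Ent(\nu_\sigma)-\Ent(\mu_R),\qquad\cV=\int Vd\nu-\int Vd\mu_R,\qquad\WW_*=\WW_2(\nu_\sigma,\mu_R).
$$
These numbers are finite. At the end of each proof we let $\sigma\to0$ and then $R\to\infty$. The symbol $o(1)$ refers to this limit, and is uniform in the vector fields involved. We have
\begin{equation}\label{e:limits}
\cE+\cV\to\HH,\qquad\WW_*\to\WW,\qquad\int|\nabla\log m+\nabla V|^2d\mu_R\to0 .
\end{equation}
For the first limit, $\Ent$ is convex, and weakly lower semicontinuous under a bound on second moments, so that $\Ent(\nu_\sigma)\to\Ent(\nu)$. Also $0\leq\Ent(\mu_R)+\int Vd\mu_R\leq-\log\int\zeta^2d\mu\to0$. The second limit is clear, and the third follows from $|\nabla\zeta|\leq1/R$.

Let $\cK$ be the set of vector fields $G\in{\rm L}^2(\rho)$ such that $\E F(G)\leq\int Fd\mu_R$ for all convex $F:\R^d\to\R$. It is convex and closed, hence weakly closed, and its elements are bounded by $2R$. For $G\in\cK$, and for a field $g$ such that $g-aX$ is bounded for some $a\in\R$, define
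$$
Q(G)=\E|X|^2+\int|y|^2d\mu_R-2\,\E[X\cdot G],\qquad J(g)=\E\big[(\nabla V(X_0)-s)\cdot g\big],
$$
and $\bar g(x)=\E\,g(x+\sigma U)$. By Lemma~\ref{l:int}, $J(g)$ is well defined. The next proposition bounds it in three ways.

\begin{proposition}\label{p:test}
Let $G$ and $g$ be as above.
\begin{itemize}
\item[(i)] {\rm(Convexity)} $Q(G)\geq\max(\WW_*^2,\|X-G\|^2)$, and
$$
J(X-G)\,\geq\,\cV+\E\big[s\cdot(G-X)\big]+\frac\kappa2\,Q(G)+o(1).
$$
\item[(ii)] {\rm(Fisher information)} If $\II<\infty$, then $J(g)\leq\sqrt\II\,\|g\|$.
\item[(iii)] {\rm(Stein discrepancy)} If $g$ is a gradient, then $J(g)=\int\langle\tau-\Id,\nabla\bar g\rangle_\HS\,d\nu$. If in addition $\nabla g\in{\rm L}^2(\rho)$, then $J(g)\leq\St\,\|\nabla g\|$.
\end{itemize}
\end{proposition}

\begin{proof}
By Strassen's theorem there is, on an enlarged probability space, a vector $Y$ with law $\mu_R$ and $\E[Y\,|\,X_0,U]=G$. Then $Q(G)=\E|X-Y|^2$, which gives the first claim. By the assumption on $V$,
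$$
\E\big[\nabla V(X_0)\cdot(X-G)\big]\,=\,\E\big[\nabla V(X_0)\cdot(X_0-Y)\big]\,\geq\,\cV+\frac\kappa2\,\E|X_0-Y|^2 .
$$
Since $\E|X_0-Y|^2=Q(G)+o(1)$, this proves {\it(i)}.

The field $\bar g(x)-ax$ is smooth and bounded, with bounded derivatives. Differentiating the convolution kernel gives $\int\dv\bar g\,d\nu=\E[s\cdot g]$, whence
$$
J(g)\,=\,\int(\nabla V\cdot\bar g-\dv\bar g)\,d\nu .
$$
If $\II<\infty$, integration by parts against $\omega_j\bar g$, $j\to\infty$, turns this into $\int\bar g\cdot\nabla h\,d\mu$. If $g$ is a gradient, so is $\bar g$, and Lemma~\ref{l:int} gives the identity in {\it(iii)}. Both inequalities now follow from the Cauchy--Schwarz and Jensen inequalities.
\end{proof}

We also need an elementary inequality of Young type.

\begin{lemma}\label{l:young}
Let $\Phi(y)=(y-1)^2q(y)$, with $q\geq0$ non-increasing on $(0,\infty)$, and assume that $y-1-\Phi(y)\leq b$ for all $y>0$. Then, for symmetric matrices $A\leq\Id$ and $M>0$,
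$$
\langle A,M-\Id\rangle_\HS\,\leq\,\Tr\Phi(M)+b\,\|A\|_\HS^2 .
$$
For $t\in(0,1)$, this applies to $\Phi=\ell/(1-t)$ and any $b\geq\ell(t)/(1-t)$.
\end{lemma}

\begin{proof}
Note that $b\geq0$, and consider first scalars $a\leq1$, $y>0$. We may assume $a(y-1)>0$. Then $y=1+az$ with $z>0$, and $y\leq1+z$, so that
$$
a(y-1)-\Phi(y)\,=\,a^2\big(z-z^2q(y)\big)\,\leq\,a^2\big(z-\Phi(1+z)\big)\,\leq\,ba^2 .
$$
For matrices, apply this to the eigenvalues $a_i$ of $A$ and $y_j$ of $M$. Multiply by $(u_i\cdot v_j)^2$, where $(u_i)$ and $(v_j)$ are orthonormal eigenbases, and sum. Finally, $(1-t)(y-1)-\ell(y)$ is maximal at $y=1/t$, with value $\ell(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hwsi} when $\tau\geq0$]
By continuity we may take $\theta<1$. Let $G=\nabla f$ be the Brenier map from $\nu_\sigma$ to $\mu_R$, and put $g=X-G$ and $M=\nabla\bar G$. The field $M$ is symmetric and bounded, and $M(x)\geq\E\Hess f(x+\sigma U)>0$. By concavity of $\log\det$ and the Jacobian equation, $\int\log\det M\,d\nu\geq\E\log\det\Hess f(X)=\cE$. Therefore
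$$
\E\big[s\cdot(G-X)\big]\,=\,\int\Tr(M-\Id)\,d\nu\,\geq\,\cE+\int\Tr\ell(M)\,d\nu .
$$
Proposition~\ref{p:test}, and Lemma~\ref{l:young} with $A=\Id-\tau$ and $t=\theta$, now give
\begin{align*}
J(g)&\,\geq\,\cE+\cV+\frac\kappa2\,\WW_*^2+\int\Tr\ell(M)\,d\nu+o(1),\\
\theta J(g)&\,\leq\,\theta\,\WW_*\sqrt\II,\\
(1-\theta)J(g)&\,=\,(1-\theta)\int\langle A,M-\Id\rangle_\HS\,d\nu\,\leq\,\int\Tr\ell(M)\,d\nu+\ell(\theta)\,\St^2 .
\end{align*}
Add the last two lines and compare with the first. The finite term $\int\Tr\ell(M)d\nu$ cancels, and \eqref{e:limits} concludes the proof.
\end{proof}

\subsection{On the optimality of the HWSI inequality}

No negative $\delta$ is possible in \eqref{e:hwsi}, whatever the value of $\theta<1$.

\begin{proposition}[Optimality in the Gaussian case]\label{p:opt}
Let $\theta\in(0,1)$ and $a\geq0$. Assume that $\HH\leq\theta\,\WW\sqrt\II+a\,\St^2$ holds for $\mu=\gamma$, in every dimension, for every $\nu$ with a non-negative Stein kernel. Then $a\geq\ell(\theta)$.
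\end{proposition}

\begin{proof}
We contract a small part of the Gaussian mass of the unit ball. Let $f_0$ be the density of $\gamma$ and $f_1$ the centered Gaussian density with covariance $\frac{\theta^2}d\Id$. Let $f_2=c_d(1-|x|^2)_+^2$, where $c_d=(d+2)(d+4)/(8v_d)$ and $v_d$ is the volume of the unit ball, so that $\int f_2=1$. Fix $\varepsilon\in(0,1)$ and put $p=\varepsilon e^{-1/2}f_0(0)/c_d$. Then $pf_2\leq\varepsilon f_0$, and the probability density
$$
f\,=\,f_0+pf_1-pf_2
$$
satisfies $f\geq pf_1$ and $f\geq\frac{1-\varepsilon}\varepsilon\,pf_2$. Let $d\nu=fdx$, and define $t\geq0$ by
$$
tf\,=\,f_0+\frac{\theta^2}d\,pf_1-\frac{1-|x|^2}6\,pf_2 .
$$
As $\nabla(tf)=-xf$, the field $t\,\Id$ is a Stein kernel. Moreover $(1-t)^2f^2\leq p^2(f_1^2+f_2^2)$, and hence $\St^2\leq pd/(1-\varepsilon)$.

Next, $\nabla f+xf=p(\nabla f_1+xf_1)-p(\nabla f_2+xf_2)$ and $\int|\nabla f_2|^2/f_2=2d(d+4)$. By the triangle inequality,
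$$
\sqrt{\II/p}\,\leq\,\frac d\theta+\sqrt{\frac\varepsilon{1-\varepsilon}}\,\Big(\sqrt{2d(d+4)}+1\Big).
$$
As $d\to\infty$, $|x|$ tends in ${\rm L}^2$ to $\theta$ under $f_1$ and to $1$ under $f_2$. Moving $pf_1$ radially onto $pf_2$ thus gives $\limsup_d\WW/\sqrt p\leq1-\theta$. Finally, by $u\log u\geq u-1$ and Stirling's formula,
\begin{align*}
\HH&\,\geq\,\int pf_1\log\frac{pf_1}{f_0(0)}\,dx+\int(f_0-pf_2)\log\frac{f_0-pf_2}{f_0}\,dx\\
&\,\geq\,p\Big(\log\frac\varepsilon{c_d}-\frac d2\log\frac{2\pi e\theta^2}d-\frac32\Big)\,=\,p\big(-d\log\theta+O(\log d)\big).
\end{align*}
Divide the assumed inequality by $pd$, let $d\to\infty$ and then $\varepsilon\to0$. We get $-\log\theta\leq1-\theta+a$.
\end{proof}

\begin{remark}
Fix $\theta$ and $\varepsilon$ in this example. Then $\HH$ and $\WW\sqrt\II$ are of order $pd$ by \eqref{e:hwi}, and so is $\St^2$ by \eqref{e:hwsilog}. Since $\WW^2=O(p)$, the ratio $\II/\St^2$ is of order $d$. The HSI bound, and its Gaussian refinement recalled in Remark~\ref{r:gauss}, therefore exceed $\HH$ by a factor of order $\log d$, whereas \eqref{e:hwsilog} has the right order.
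\end{remark}

\section{Arbitrary Stein kernels and the convex order}\label{S3}

We keep the notation of Section~\ref{S23}. The sign of $\tau$ was used there only to ensure $A\leq\Id$ in Lemma~\ref{l:young}. We shall now apply that lemma to a matrix $A$ built from the transport, and use the kernel only through the bound $J(g)\leq\St\|\nabla g\|$.

\subsection{A truncated transport}

The Brenier map is replaced by two fields. The first, $Y$, is a weak limit of transports from $\nu_\sigma$ to $\mu_R$. The second, $T$, is a gradient whose Jacobian is truncated at the level $1+2b$.

\begin{proposition}[Truncation in the convex order]\label{p:key}
Let $b>0$. There exist $Y,T\in\cK$ such that $D=X-T$ is a gradient, $\nabla D\in{\rm L}^2(\rho)$, and the following hold with
$$
\xi\,=\,Y-T,\qquad N\,=\,-\E[s\cdot D]-\frac1{4b}\,\|\nabla D\|^2 .
$$
\begin{itemize}
\item[(i)] $\E[X\cdot\xi]\geq0$, and $\|D-r\xi\|\leq\WW_*$ whenever $0\leq r\leq\sqrt{2b/(1+2b)}$.
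\item[(ii)] If $t\in(0,1)$ and $b\geq\ell(t)/(1-t)$, then
$$
\cE\,\leq\,t\,\E\big[s\cdot(Y-X)\big]+(1-t)N .
$$
\item[(iii)] If $p\geq0$ and $b\geq1-p\log(1+\frac1p)$ (meaning $b\geq1$ if $p=0$), then
$$
(1+p)\Big(\frac\kappa2\,\WW^2-\cV\Big)-p\,\cE\,\leq\,N+o(1).
$$
\end{itemize}
\end{proposition}

Point {\it(iii)} will only be needed in Section~\ref{S4}. The proof uses the following form of integration by parts (compare \cite[Section 4]{K}).

\begin{lemma}\label{l:ipp}
Let $\Xi$ have a locally Lipschitz density $w$ on $\R^d$, with $\Omega=\{w>0\}$ convex and $\nabla\log w\in{\rm L}^2(w)$. Let $f:\Omega\to\R$ and $g:\R^d\to\R$ be convex. Assume that $\nabla f(\Xi)$ has a density and that $G=\nabla g\circ\nabla f\in{\rm L}^2(w)$. Then
$$
\E\Tr\big[\Hess g(\nabla f(\Xi))\,\Hess f(\Xi)\big]\,\leq\,-\E\big[\nabla\log w(\Xi)\cdot G(\Xi)\big].
$$
\end{lemma}

\begin{proof}
Let $\phi\geq0$ be Lipschitz with compact support in $\Omega$. We claim that
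$$
\int\phi\,\Tr\big[\Hess g(\nabla f)\Hess f\big]dx\,\leq\,-\int G\cdot\nabla\phi\,dx .
$$
For smooth $f$ and $g$ this is an equality, and the trace is non-negative. When a convex function is mollified, the gradients converge a.e.\ and locally boundedly, and the Hessians converge a.e. Fatou's lemma therefore removes the smoothness of $f$. It then removes that of $g$, because preimages of null sets under $\nabla f$ are null. Now take $\phi=\omega_j(w-\frac1j)_+$ and let $j\to\infty$, with Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Put $\Lambda=1+2b$. We construct fields $Y$ and $T$ that depend on a parameter $\eta\in(0,1]$, and let $\eta\to0$ in the last step, with $\sigma$ and $R$ fixed.

\medskip\noindent{\it Step 1: a variational problem.}
For a probability density $n$ with finite second moment, let $\mathcal C(n)$ be the supremum of $\int z\cdot y\,d\pi(z,y)$ over the couplings $\pi$ of $n$ and $\mu_R$. Consider the functional
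$$
\mathcal C(n)+\frac\Lambda2\,\WW_2^2(n,\nu_\sigma)+\eta\Ent(n).
$$
If $n$ has second moment $u$, then $|\mathcal C(n)|\leq2R\sqrt u$ and $\Ent(n)\geq-\frac d2\log(2\pi eu/d)$. Minimizing sequences thus have bounded second moments, and converge in $\WW_1$ along a subsequence. Since $\mathcal C$ is Lipschitz for $\WW_1$ and the other terms are lower semicontinuous, there is a minimizer $n$.

Let $\nabla c$ be the Brenier map from $\nu_\sigma$ to $n$, and $\nabla\chi$ the one from $n$ to $\mu_R$, with $\chi$ Lipschitz. As $\rho>0$, the function $c$ is finite on $\R^d$. Put $\psi(z)=\Lambda(c^*(z)-\frac12|z|^2)$ and
$$
Z=\nabla c(X),\qquad Y=\nabla\chi(Z),\qquad T=\Lambda(X-Z)=\nabla\psi(Z),
$$
and define $D=X-T$ and $\xi=Y-T$ accordingly.

Let $v$ be a smooth compactly supported vector field, and let $n_\varepsilon$ be the density of $Z+\varepsilon v(Z)$ for small $|\varepsilon|$. From $z\cdot y\leq\chi(z)+\chi^*(y)$ we get $\mathcal C(n_\varepsilon)\leq\mathcal C(n)+\int\chi\,(n_\varepsilon-n)dx$. By minimality,
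$$
\E\Big[\chi\big(Z+\varepsilon v(Z)\big)+\frac\Lambda2\big|X-Z-\varepsilon v(Z)\big|^2-\eta\log\det\big(\Id+\varepsilon\nabla v(Z)\big)\Big]
$$
is smallest at $\varepsilon=0$. Hence $\E[\xi\cdot v(Z)]=\eta\,\E\dv v(Z)$. In other words, $n\in W^{1,1}(\R^d)$ and $\eta\nabla n=-n\nabla(\chi-\psi)$.

It follows that $n$ is a positive multiple of $e^{(\psi-\chi)/\eta}$ on the interior $O$ of the convex set $\{c^*<\infty\}$, while $n=0$ a.e.\ outside $O$. Since $c^*$ has an affine minorant, on any given ball $\min(n,a)=a{\bf 1}_O$ for some $a>0$. An indicator function in $W^{1,1}$ of a ball is constant, so $O=\R^d$. Thus $n$ is positive and locally Lipschitz, and
\begin{equation}\label{e:el}
\chi-\psi\,=\,-\eta\log n+{\rm constant},\qquad\xi\,=\,-\eta\nabla\log n(Z).
\end{equation}

\medskip\noindent{\it Step 2: quadratic costs.}
Integration by parts in \eqref{e:el}, and Lemma~\ref{l:ipp} with $(\Xi,f,g)=(Z,c^*,\frac12|\cdot|^2)$, give
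\begin{equation}\label{e:xi}
\E[Z\cdot\xi]=\eta d,\qquad\E[X\cdot\xi]\geq0 .
\end{equation}
As $D=\Lambda Z-2bX$, we deduce that $\E[D\cdot\xi]\leq\Lambda\eta d$. Similarly $\E[T\cdot\xi]\geq-\Lambda\eta d$, so that $\|T\|^2\leq\|Y\|^2+2\Lambda\eta d$ is bounded uniformly in $\eta$.

Let $Y'$ be the image of $X$ by the Brenier map onto $\mu_R$. The coupling $(Z,Y)$ is optimal, so $\E[Z\cdot(Y'-Y)]\leq0$. Using $X=Z+T/\Lambda$ and $\|Y'\|=\|Y\|$,
$$
\|X-Y\|^2-\WW_*^2\,=\,2\,\E[X\cdot(Y'-Y)]\,\leq\,\frac2\Lambda\,\E[T\cdot(Y'-Y)]\,=\,\frac{\|\xi\|^2-\|Y'-T\|^2}\Lambda\,.
$$
Since $X-Y=D-\xi$, it follows that for $r\geq0$ with $1-r^2\geq1/\Lambda$,
\begin{equation}\label{e:cost}
\begin{split}
\|D-r\xi\|^2&\,=\,\|X-Y\|^2+2(1-r)\,\E[D\cdot\xi]-(1-r^2)\|\xi\|^2\\
&\,\leq\,\WW_*^2+2\Lambda\eta d .
\end{split}
\end{equation}

\medskip\noindent{\it Step 3: convex order.}
Let $F$ be smooth with $0\leq\Hess F\leq L\,\Id$. The function $\psi+\frac\Lambda2|\cdot|^2$ is convex, so mollifying $\psi$ shows that $\dv(\nabla F\circ\nabla\psi)\geq-\Lambda Ld$ as distributions. Test this against $\omega_jn$ and let $j\to\infty$. By \eqref{e:el},
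\begin{equation}\label{e:order}
\int Fd\mu_R-\E F(T)\,\geq\,\E\big[\nabla F(T)\cdot\xi\big]\,\geq\,-\eta\Lambda Ld .
\end{equation}

\medskip\noindent{\it Step 4: the Jacobian of $Y$.}
Consider the positive definite matrices
$$
C=\Hess c(X),\qquad B=\Hess\chi(Z),\qquad M=C^{1/2}BC^{1/2}.
$$
The two Jacobian equations give $\det M=\rho(X)/m(Y)$. Together with Lemma~\ref{l:ipp} for $(X,c,\chi)$, this yields
\begin{equation}\label{e:M1}
\E\log\det M\,=\,\cE,\qquad\E\Tr(M-\Id)\,\leq\,\E\big[s\cdot(Y-X)\big].
\end{equation}
Next apply Lemma~\ref{l:ipp} to $(Y,\chi^*,c^*)$. Using \eqref{e:limits}, the boundedness of $\nabla V$ on the support of $\mu_R$, and the assumption on $V$, we get
\begin{equation}\label{e:M2}
\begin{split}
\E\Tr(M^{-1}-\Id)&\,\leq\,-\E\big[\nabla\log m(Y)\cdot(X-Y)\big]\\
&\,=\,\E\big[\nabla V(Y)\cdot(X_0-Y)\big]+o(1)\,\leq\,\cV-\frac\kappa2\,\WW^2+o(1),
\end{split}
\end{equation}
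uniformly in $\eta$.

\medskip\noindent{\it Step 5: comparison of the Jacobians.}
This is the main estimate. We claim that $\nabla c\in H^1_{\rm loc}$ and
\begin{equation}\label{e:main}
\E\Tr(CBC)+\Lambda\|C\|^2\,\leq\,\Lambda\,\E\Tr C+\frac{\eta d}{\sigma^2}\,<\,\infty .
\end{equation}
For $e\in\R^d$, put $Z'=\nabla c(X+e)$ and $C'=\Hess c(X+e)$. By \eqref{e:rho}, $\rho(\cdot-e)/\rho$ is bounded, so $Z'\in{\rm L}^2$. For a function $f$, write
$$
R_f\,=\,f(Z')-f(Z)-\nabla f(Z)\cdot(Z'-Z).
$$
By \eqref{e:el}, the equation $\rho=n(\nabla c)\det\Hess c$, and \eqref{e:rho},
\begin{align*}
R_\chi-R_\psi&\,=\,\eta\log\frac{\rho(X)}{\rho(X+e)}+\eta\log\det(C'C^{-1})-\xi\cdot(Z'-Z)\\
&\,\leq\,\eta\Big(s\cdot e+\frac{|e|^2}{2\sigma^2}\Big)+\big(\eta\Tr(C'C^{-1})-\xi\cdot Z'\big)+\big(\xi\cdot Z-\eta d\big).
\end{align*}
The second bracket has non-positive mean by Lemma~\ref{l:ipp} for $(Z,c^*,c(\cdot+e))$. The third has mean zero by \eqref{e:xi}. Since $R_\psi=\Lambda R_{c^*}-\frac\Lambda2|Z'-Z|^2$, we obtain
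\begin{equation}\label{e:diff}
\E R_\chi+\frac\Lambda2\,\E|Z'-Z|^2\,\leq\,\Lambda\,\E R_{c^*}+\frac{\eta|e|^2}{2\sigma^2}\,.
\end{equation}
By Legendre duality,
$$
R_{c^*}\,=\,e\cdot Z'-c(X+e)+c(X)\,=\,\int_0^1e\cdot\big(\nabla c(X+e)-\nabla c(X+ue)\big)du .
$$
Take $e=\varepsilon e_i$, with $(e_i)$ the canonical basis, and let $\varepsilon\to0$ along a sequence. By \eqref{e:rho} and dominated convergence,
$$
\frac{\E R_{c^*}}{\varepsilon^2}\,=\,\int_0^1\!\!\int\partial_ic(x)\,\frac{\rho(x-\varepsilon e_i)-\rho(x-u\varepsilon e_i)}\varepsilon\,dx\,du\,\longrightarrow\,\frac12\,\E[s_iZ_i].
$$
As $R_\chi\geq0$, \eqref{e:diff} shows that the difference quotients of $\nabla c$ are bounded in ${\rm L}^2(\rho)$. The distributional Hessian of $c$ therefore belongs to ${\rm L}^2(\rho)$ and equals $C$, and $\E[s\cdot Z]=\E\Tr C$. By Alexandrov's theorem, almost surely $(Z'-Z)/\varepsilon\to Ce_i$ and $R_\chi/\varepsilon^2\to\frac12BCe_i\cdot Ce_i$. Divide \eqref{e:diff} by $\varepsilon^2/2$, apply Fatou's lemma and sum over $i$. This proves \eqref{e:main}.

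Since $\E\Tr C\leq\sqrt d\,\|C\|$, \eqref{e:main} bounds $\|C\|$, and hence $\|\nabla D\|$, uniformly in $\eta$. Since $\nabla T=\Lambda(\Id-C)$ and $\Tr(CBC)=\langle C,M\rangle_\HS$, it also says that
\begin{equation}\label{e:compare}
\E\langle C,M-\nabla T\rangle_\HS\,\leq\,\eta d/\sigma^2 .
\end{equation}
Now set
$$
A\,=\,-\frac1{2b}\,\nabla D\,=\,\Id-\frac\Lambda{2b}\,C\,\leq\,\Id,
$$
so that $\nabla T-\Id=2bA$. For $\Phi$ and $b$ as in Lemma~\ref{l:young}, that lemma and \eqref{e:compare} give
\begin{equation}\label{e:Phi}
\begin{split}
\E\Tr\big(M-\Id-\Phi(M)\big)&\,\leq\,\E\langle\Id-A,M-\Id\rangle_\HS+b\|A\|^2\\
&\,\leq\,\E\langle\Id-A,2bA\rangle_\HS+b\|A\|^2+O(\eta)\\
&\,=\,-\E[s\cdot D]-\frac1{4b}\,\|\nabla D\|^2+O(\eta).
\end{split}
\end{equation}

\medskip\noindent{\it Step 6: conclusion.}
For $\Phi=\ell/(1-t)$ we have $(1-t)(y-1-\Phi(y))=\log y-t(y-1)$. So \eqref{e:M1} and \eqref{e:Phi} give {\it(ii)} up to $O(\eta)$.

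For $\Phi(y)=\ell(y)+(1+p)\ell(1/y)$, the function $q(y)=k(y)+(1+p)y^{-2}k(1/y)$ is decreasing, and
$$
y-1-\Phi(y)\,=\,-p\log y-(1+p)\Big(\frac1y-1\Big)\,\leq\,1-p\log\Big(1+\frac1p\Big).
$$
So \eqref{e:M1}, \eqref{e:M2} and \eqref{e:Phi} give {\it(iii)} up to $O(\eta)$. Likewise, \eqref{e:xi} and \eqref{e:cost} give {\it(i)} up to an error that vanishes with $\eta$.

Finally, let $\eta\to0$ along a sequence for which $Y$, $T$ and $\nabla D$ converge weakly in ${\rm L}^2(\rho)$. The limit of $D$ has a symmetric derivative, so it is a gradient. Points {\it(i)}--{\it(iii)} pass to the limit by weak lower semicontinuity of norms. The limit of $Y$ is in $\cK$ because $\cK$ is weakly closed. By \eqref{e:order} and weak lower semicontinuity, the limit of $T$ satisfies $\E F(T)\leq\int Fd\mu_R$ for smooth convex $F$ with bounded Hessian. This extends to Lipschitz convex $F$ by mollification, and to all convex $F$ by monotone convergence. Hence $T\in\cK$, which completes the proof.
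\end{proof}

\subsection{Proof of the HWSI and HSI inequalities}

We may assume $\II<\infty$ and $\theta<1$. Let $t\in(0,\theta]$ and $K\geq k(t)$, and apply Proposition~\ref{p:key} with $b=K(1-t)$. The field $G=tY+(1-t)T$ belongs to $\cK$, and $X-G=D-t\xi$. By Propositions~\ref{p:test}{\it(i)} and~\ref{p:key}{\it(ii)},
$$
J(D-t\xi)\,\geq\,\cE+\cV+\frac\kappa2\,Q(G)+\frac1{4K}\,\|\nabla D\|^2+o(1).
$$
On the other hand, by Proposition~\ref{p:test}{\it(ii)} and {\it(iii)},
$$
J(D-t\xi)\,=\,J(\theta D-t\xi)+(1-\theta)J(D)\,\leq\,\sqrt\II\,\|\theta D-t\xi\|+(1-\theta)\,\St\,\|\nabla D\|.
$$
Maximizing over the value of $\|\nabla D\|$, we arrive at
\begin{equation}\label{e:master}
\cE+\cV+\frac\kappa2\,Q(G)\,\leq\,\sqrt\II\,\|\theta D-t\xi\|+K(1-\theta)^2\,\St^2+o(1).
\end{equation}
The two theorems correspond to two choices of $t$ and $K$.

\begin{proof}[Proof of Theorem \ref{t:hsi}]
Take $t=\theta$ and $K=k(\theta)$. Since $Q(G)-Q(Y)=2(1-t)\E[X\cdot\xi]\geq0$,
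$$
\|\theta D-t\xi\|^2\,=\,\theta^2\|X-Y\|^2\,\leq\,\theta^2Q(Y)\,\leq\,\theta^2Q(G).
$$
Insert this in \eqref{e:master}, use $\theta\sqrt{\II\,Q}-\frac\kappa2Q\leq\theta^2\II/2\kappa$, and pass to the limit by \eqref{e:limits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hwsi} for an arbitrary kernel]
Write $k=k(\theta)\geq\frac12$, and take $K=k+\frac13$ and $t=\theta k/K$. As $y\,k(y)$ is increasing, $k(t)\leq\theta k/t=K$ and $\theta k\leq\frac12$. Thus $b=K-\theta k\geq k-\frac16$, and
$$
2b\Big(\frac{\theta^2}{t^2}-1\Big)\,\geq\,2\Big(k-\frac16\Big)\Big(\frac2{3k}+\frac1{9k^2}\Big)\,=\,\frac43\Big(1-\frac1{36k^2}\Big)\,>\,1 .
$$
So $r=t/\theta$ is admissible in Proposition~\ref{p:key}{\it(i)}, and $\|\theta D-t\xi\|\leq\theta\,\WW_*$. Since $Q(G)\geq\WW_*^2$ and $K(1-\theta)^2=\ell(\theta)+\frac13(1-\theta)^2$, the result follows from \eqref{e:master} and \eqref{e:limits}.
\end{proof}

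\begin{remark}\label{r:open}
By Proposition~\ref{p:opt}, the best $\delta$ valid for all kernels lies in $[0,\frac13]$, and we have not determined it. The loss comes from the restriction on $r$ in \eqref{e:cost}, which reflects the fact that $\nabla\chi\circ\nabla c$ need not be an optimal map. It disappears as $\theta\to0$, that is, for large $\WW\sqrt\II/\St^2$. Indeed, take $K=k(t)$ and $\theta=t\sqrt{1+1/(2b)}$ in \eqref{e:master}, and let $t\to0$. Then $b\to\infty$ and $\theta/t\to1$. The coefficient of $\St^2$ is at most $\ell(t)$, and $\ell(t)-\ell(\theta)\to0$.
\end{remark}

\section{Transport distance and Stein discrepancy}\label{S4}

The truncation also gives transport inequalities. Here $\nu$ is not assumed to have a density, and the kernel is arbitrary.

\begin{theorem}[WSH inequality under the Bakry--\'Emery condition]\label{t:wsh}
Let $\kappa>0$. Then $\sqrt\kappa\,\WW\leq\St$. If moreover $\St>0$ and $\HH<\infty$, then
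\begin{equation}\label{e:wsh}
\kappa\,\WW^2\,\leq\,\St^2\Big(1-e^{-(\HH+\frac\kappa2\WW^2)/\St^2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $p\geq0$, and apply Proposition~\ref{p:key} with $b=1-p\log(1+\frac1p)>0$. By Proposition~\ref{p:test}{\it(i)} for $G=T$, and by {\it(iii)} of the same proposition,
$$
\cV-\E[s\cdot D]+\frac\kappa2\,\WW^2+o(1)\,\leq\,J(D)\,\leq\,\St\,\|\nabla D\|\,\leq\,b\,\St^2+\frac1{4b}\,\|\nabla D\|^2 .
$$
That is, $N\leq b\,\St^2-\cV-\frac\kappa2\WW^2+o(1)$. Combined with Proposition~\ref{p:key}{\it(iii)}, this gives
$$
\Big(1+\frac p2\Big)\kappa\,\WW^2\,\leq\,p\,(\cE+\cV)+b\,\St^2+o(1).
$$
The case $p=0$ is the first claim. For the second, put $w=\sqrt\kappa\,\WW/\St\in[0,1]$ and $u=1/p$. In the limit, the last inequality becomes
$$
\frac\HH{\St^2}+\frac{w^2}2\,\geq\,w^2+\log(1+u)-u(1-w^2),\qquad u>0 .
$$
As $\HH<\infty$, this forces $w<1$. If $w>0$, the choice $u=w^2/(1-w^2)$ makes the right-hand side equal to $-\log(1-w^2)$, which is \eqref{e:wsh}. The case $w=0$ is trivial.
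\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] With $w$ as in the proof, \eqref{e:wsh} gives
$$
e^{-\HH/\St^2}\,\leq\,(1-w^2)\,e^{w^2/2}\,\leq\,\frac{1-w^2}{1-w^2/2}\,\leq\,1-\frac{w^2}2\,\leq\,\cos w .
$$
Hence $\sqrt\kappa\,\WW\leq\St\arccos(e^{-\HH/\St^2})$, with strict inequality unless $\nu=\mu$. For $\mu=\gamma$, this is the WSH inequality in \eqref{e:lnp}.

\item[(b)] For a non-negative kernel, and so always on the line, Theorems~\ref{t:hwsi} and~\ref{t:wsh} combine into the two-sided estimate
$$
-\log\Big(1-\frac{\kappa\,\WW^2}{\St^2}\Big)\,\leq\,\frac{\HH+\frac\kappa2\WW^2}{\St^2}\,\leq\,\log\Big(1+\frac{\WW\sqrt\II}{\St^2}\Big).
$$
Linearizing the logarithms gives back Talagrand's inequality $\kappa\WW^2\leq2\HH$ on the left and the HWI inequality on the right.
\end{itemize}
\end{remark}

\end{document}
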